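# THE DIRAC BISPINOR AS A SINGLE REAL FOUR-VECTOR

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Bell, Cullerne and Diaz showed that the Dirac and radiation equations survive, with the usual current, when the wave function is replaced by two complex four-vectors. Their mass term becomes a further four-vector, which selects a frame. We prove that for generic solutions one real four-vector, the Dirac current itself, replaces both the wave function and the electromagnetic field, and that no frame need be selected. Every gauge-invariant local quantity is a rational function of the current and its derivatives. The current obeys a closed Lorentz-invariant system, locally equivalent to the Dirac and radiation equations outside an exceptional set. Its evolution is of fourth order in time, and this order cannot be lowered. We also prove that the wave function can be eliminated in favour of the real electromagnetic potential, as Akhmeteli proposed on computational evidence.

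# 1. INTRODUCTION

## 1.1 Note on nomenclature

Greek indices run from 0 to 3 and are summed when repeated. The index $r$ runs from 1 to 3. The metric has signature $(+,-,-,-)$ and $\Box=\partial^\mu\partial_\mu$. We write $^*$, $^\top$, $^\dagger$ and adj for the complex conjugate, transpose, Hermitian conjugate and adjugate. With Pauli matrices $\sigma_r$ we set $\sigma^\mu=(1,\sigma_r)$, $\bar\sigma^\mu=(1,-\sigma_r)$, $\tau=\sigma_3$ and $\varepsilon=i\sigma_2$. Boldface denotes the three lower spatial components of a vector. A multi-index $I$ has order $|I|$ and contains $I_0$ time derivatives.

## 1.2 Background

Let $\psi=(\xi,\eta)^\top$ be the wave function in the chiral representation, and let $D_\mu=\partial_\mu+ieA_\mu$. We take $m$ and $e$ real and nonzero. The Dirac equation is

$$i\bar\sigma^\mu D_\mu\xi=m\eta,\qquad i\sigma^\mu D_\mu\eta=m\xi \tag{1}$$

and the radiation equation, with $F=dA$, is

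$$\partial_\mu F^{\mu\nu}=ej^\nu,\qquad j^\nu=\xi^\dagger\bar\sigma^\nu\xi+\eta^\dagger\sigma^\nu\eta \tag{2}$$

Bell, Cullerne and Diaz$^{(6)}$ rewrote these equations so that each half of $\psi$ transforms as a complex four-vector while the current is unchanged. Their mass term is a fixed timelike vector. Liu$^{(13)}$ and Arminjon and Reifler$^{(5)}$ later used a single complex four-vector, again with fixed auxiliary tensors.

Nonlinear versions need no auxiliary tensors.$^{(9,11,16)}$ The gauge-invariant ones, due to Takabayasi$^{(16)}$ and to Inglis and Jarvis,$^{(11)}$ hold where $j\cdot j\ne0$. They use the current together with the axial current and two scalars. These make up the seven real functions needed to recover $\psi$ algebraically up to phase.$^{(8)}$ For a Weyl spinor the current alone does this, and Bialynicki-Birula$^{(7)}$ gave a hydrodynamic form of the Weyl equation. For a Dirac spinor the value of the current leaves a whole group $U(2)$ undetermined at each point.

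The closest work on eliminating $\psi$ is Akhmeteli's. He reduced $\psi$ generically to one real component,$^{(1)}$ eliminated it at the cost of a complex potential,$^{(2)}$ and proposed that a real potential suffices.$^{(3)}$ In 2026 he gave rank computations indicating that the real potential determines $\psi$ and obeys a fourth-order evolution equation, and he noted that they are not a proof.$^{(4)}$

By *a local quantity* we mean a gauge-invariant polynomial in $\psi$, $\psi^\dagger$, $F$ and their covariant derivatives. We say that $g$ *is a rational function of* certain variables if an identity $Q_1g=Q_2$ holds on every smooth solution, where $Q_1,Q_2$ are polynomials in those variables and $Q_1$ does not vanish on all solutions. We prove four results.

**A.** *For equations (1) and (2), every local quantity is a rational function of $j,\partial_0j,\partial_0^2j,\partial_0^3j$ and their spatial derivatives. For $\psi\psi^\dagger$ and $F$, derivatives of total order at most 38 suffice. In particular $\partial_0^4j$ is such a function. On the other hand, $\partial_0^3j$ is not a rational function of the lower time derivatives and their spatial derivatives.*

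**B.** *Every current satisfies a certain finite, Lorentz-invariant system of polynomial differential equations in $j$ alone. Conversely, every real solution of this system that is regular, in the generic and invariant sense of section 5.1, is locally the current of a solution of (1) and (2). That solution is unique up to gauge.*

**C.** *In the gauge where a chosen chiral component of $\psi$ is real, every local quantity, and also $\partial_0^4A$, is a rational function of $A,\partial_0A,\partial_0^2A,\partial_0^3A$ and their spatial derivatives.*

**D.** *For equation (1) alone, in any prescribed analytic potential with $F\not\equiv0$, a generic solution is locally determined by its current up to a constant phase. For $A=0$ the only further ambiguity is charge conjugation.*

Several of our tools are old. The matrix form of the Dirac equation is that of Gürsey.$^{(10)}$ Our free data resemble the exact sets of Penrose and Rindler,$^{(14)}$ and our operator $T$ is the transport operator of geometrical optics. Akhmeteli$^{(3)}$ suggested counting derivatives for this problem. Differentiating an algebraic relation to recover generators is familiar from primitive element theorems.$^{(12,15)}$ The new step is to read the axial current and the first derivatives of $\psi$ from the leading part of a relation satisfied by the current.

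## 1.3 Outline

Section 2 converts a count of derivatives into a linear relation between plane-wave amplitudes. Section 3 applies this to a prescribed potential and proves D. Section 4 includes the radiation equation and proves A. Section 5 treats Lorentz transformation, proves B and C, and shows that exceptional solutions exist.

# 2. FREE DATA AND SYMBOLS

## 2.1 The Matrix Form of the Equations

Let $\chi=\varepsilon\eta^*$, and let $\Phi$ be the matrix with columns $\xi$ and $\chi$. Then $D_\mu\Phi=\partial_\mu\Phi+ieA_\mu\Phi\tau$, and equation (1) becomes

$$\bar\sigma^\mu D_\mu\Phi=im\,(\operatorname{adj}\Phi^\dagger)\,\tau \tag{3}$$

We define

$$J=\Phi\Phi^\dagger=\tfrac12j_\mu\sigma^\mu,\qquad S=\Phi\tau\Phi^\dagger=\tfrac12s_\mu\sigma^\mu,\qquad H=SJ^{-1},\qquad \Omega_\mu=(D_\mu\Phi)\Phi^{-1} \tag{4}$$

All four are gauge invariant, and $s$ is the axial current up to sign. Since $H=\Phi\tau\Phi^{-1}$, we have $H^2=1$, $\operatorname{tr}H=0$, $j\cdot s=0$ and $s\cdot s=-j\cdot j$. The definitions give

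$$\partial_\mu J=\Omega_\mu J+J\Omega_\mu^\dagger,\qquad \partial_\mu S=\Omega_\mu S+S\Omega_\mu^\dagger,\qquad \partial_\mu H=[\Omega_\mu,H] \tag{5}$$

$$\partial_\mu\Omega_\nu-\partial_\nu\Omega_\mu-[\Omega_\mu,\Omega_\nu]=ieF_{\mu\nu}H \tag{6}$$

and equation (3) gives

$$S\bar\sigma^\mu\Omega_\mu=im\det\Phi^\dagger \tag{7}$$

The quantities $J$, $S$ and $\det\Phi$ determine $Z=\psi\psi^\dagger$ rationally. Indeed $\xi\xi^\dagger=(J+S)/2$ and $\chi\chi^\dagger=(J-S)/2$, while $\xi\chi^\top/\det\Phi$ is a rational function of $\xi_2/\xi_1$ and $\chi_2/\chi_1$.

Let $G=-\tfrac{ie}{4}F_{\mu\nu}\sigma^\mu\bar\sigma^\nu$. This matrix is traceless, and its electric part is $\tfrac{ie}{2}\mathbf E\cdot\boldsymbol\sigma$, where $E_r=F_{0r}$. Squaring the Dirac operator gives

$$D^\mu D_\mu\Phi=-m^2\Phi+2G\Phi\tau \tag{8}$$

and hence

$$\partial^\mu\Omega_\mu+\Omega^\mu\Omega_\mu=-m^2+2GH \tag{9}$$

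$$\Box J=-2m^2J+2\Omega^\mu J\Omega_\mu^\dagger+2(GS+SG^\dagger) \tag{10}$$

## 2.2 Free Data

We assign *level* $|I|$ to $D^I\Phi$ and $D^I\Phi^\dagger$, and level $|I|+1$ to $\partial^IF$. *The free data* are the entries of $\Phi$, $\Phi^\dagger$, $\mathbf E$, $\mathbf B$ and of their spatial covariant derivatives, taken in a fixed order. We omit those derivatives of $E_3$ and $B_3$ that contain $\partial_3$. The number of free data of level $d$ is

$$4(d+1)(d+2)+2d(d+2)=6d^2+16d+8 \tag{11}$$

The field equations and commutators reduce every derivative of level $d$ to a linear combination of free data of level $d$, plus a polynomial in free data of lower level. The linear combination has constant coefficients. It is the one obtained by commuting derivatives freely and using $\bar\sigma^\mu\partial_\mu\Phi=0$, its conjugate and the source-free Maxwell equations, since all other terms have lower level.

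Apart from the reality conditions, finitely many free data may be given arbitrary values at a point. To see this, choose polynomial initial fields with those values, determine $B_3$ and $E_3$ off the plane $x^3=0$ from the two divergence constraints, and apply the Cauchy–Kovalevskaya theorem in the gauge $A_0=0$. Conservation of $j$ propagates Gauss's law.

The free data are therefore algebraically independent. Let $\mathcal K$ be the field of complex rational functions of them, and let $\mathcal K_n$ be the subfield generated by those of level at most $n$. Each $D_\mu$ is a derivation of $\mathcal K$ taking $\mathcal K_n$ into $\mathcal K_{n+1}$, and it equals $\partial_\mu$ on gauge-invariant elements. An identity in $\mathcal K$, cleared of denominators, holds on every smooth solution.

## 2.3 Symbols

Let $u,v$ be indeterminates and put

$$\kappa=\begin{pmatrix}1\\u\end{pmatrix},\qquad \tilde\kappa=(1,\ v),\qquad \rho=(-u,\ 1),\qquad \tilde\rho=\begin{pmatrix}-v\\1\end{pmatrix} \tag{12}$$

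Thus $\rho\kappa=\tilde\kappa\tilde\rho=0$. We define a null vector $k$ by $k_\mu\sigma^\mu=\kappa\tilde\kappa$, so that $k_\mu\bar\sigma^\mu=\tilde\rho\rho$.

We introduce six independent *amplitudes*: a row $a$, a column $b$, and scalars $f,\tilde f$. *The symbol* $\delta_n$ is the derivation on $\mathcal K_n$ that vanishes on $\mathcal K_{n-1}$ and acts on free data of level $n$ by

$$\delta_nD^I\Phi=k^I\kappa a,\qquad \delta_nD^I\Phi^\dagger=k^Ib\tilde\kappa,\qquad \delta_n\partial^IG=k^If\kappa\rho,\qquad \delta_n\partial^IG^\dagger=k^I\tilde f\tilde\rho\tilde\kappa \tag{13}$$

The right-hand sides are complex plane waves satisfying the constant-coefficient equations of section 2.2. Hence (13) holds for all derivatives of level $n$, whether free or not.

We define a derivation $T$ that equals $k^\mu D_\mu$ on $\mathcal K$, annihilates $u,v,f,\tilde f$, and satisfies

$$Ta=f\rho\Phi\tau,\qquad Tb=\tilde f\tau\Phi^\dagger\tilde\rho \tag{14}$$

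We claim that for $g\in\mathcal K_n$

$$\delta_{n+1}D_\mu g=k_\mu\delta_ng,\qquad \delta_{n+1}D^\mu D_\mu g=2T\delta_ng \tag{15}$$

The first equation is the chain rule.

For the second, begin with $g=D^I\Phi$ of level $n$. Moving $D^\mu D_\mu$ past one $D_\nu$ produces $ie(2F^\mu{}_\nu D_\mu+ej_\nu)$, with a factor $\tau$ on the right. All the resulting terms lie in $\mathcal K_n$. By (8), the only remaining term outside $\mathcal K_n$ is $2(\partial^IG)\Phi\tau$, whose symbol is $2k^I\kappa\,Ta$. The case of $\Phi^\dagger$ is the same. For derivatives of $F$ both sides vanish, because $\Box F=e\,dj$.

For general $g$, let $w,w'$ run over the free data and use subscripts for partial derivatives. Then

$$D^\mu D_\mu g=\sum g_w\,D^\mu D_\mu w+\sum g_{ww'}\,D^\mu w\,D_\mu w'$$

The two sums have symbols $2\sum g_wT\delta_nw$ and $2\sum(Tg_w)\delta_nw$. This proves (15).

We omit the subscript on $\delta$ when the level is clear. It is convenient to change amplitudes to $\alpha=a\Phi^\dagger$ and $\beta=\Phi b$, and to write $\Omega=k^\mu\Omega_\mu$ and $\tilde\Omega=k^\mu\Omega_\mu^\dagger$. Then

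$$\delta J=\kappa\alpha+\beta\tilde\kappa,\qquad T\alpha=\alpha\tilde\Omega+f\rho S,\qquad T\beta=\Omega\beta+\tilde fS\tilde\rho \tag{16}$$

We shall need to show that certain expressions are nonzero. For this we use $\delta_1$ with complex numbers $u',v'$ in place of $u,v$, with $a=c\Phi$ for an arbitrary row $c$, and with the other amplitudes zero. We call this derivation $\delta'$ and let it annihilate $u$ and $v$. It satisfies

$$\delta'\mathcal K_0=0,\qquad \delta'\Omega_\mu^\dagger=0,\qquad \delta'\Omega_\mu=k'_\mu\kappa'c,\qquad \delta'\Omega=\tfrac12(u-u')(v-v')\kappa'c \tag{17}$$

For example, $\delta'(\rho\Omega\kappa)=-\tfrac12(u-u')^2(v-v')\,c\kappa$. This and its conjugate, with $u$ and $v$ interchanged, give

$$\rho\Omega\kappa\ne0,\qquad \tilde\kappa\tilde\Omega\tilde\rho\ne0 \tag{18}$$

The polynomial $k\cdot s=\rho S\tilde\rho$ has degree one in each of $u,v$ and is irreducible, since $\det S\ne0$. As $\delta'$ annihilates it, the same calculation shows that it divides neither expression in (18).

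## 2.4 From Counting to a Relation

Consider a list of elements $g_i\in\mathcal K_{d_i}$, arranged so that the assigned levels $d_i\le n$ do not decrease. Suppose the list is longer than the number of free data of level at most $n$. Then some first entry $g_l$ is algebraic over its predecessors. Its minimal polynomial gives a relation $\Pi(g_1,\dots,g_l)=0$ with $\partial\Pi/\partial g_l\ne0$. Applying $\delta_d$, where $d=d_l$, we obtain

$$\sum_{d_i=d}\frac{\partial\Pi}{\partial g_i}\,\delta_dg_i=0 \tag{19}$$

Let $h$ be gauge invariant. *The full family* of $h$ consists of the $\partial^Ih$ with $I_0\le1$, and has $(d+1)^2$ members of order $d$. *The spatial family* consists of those with $I_0=0$, and has $(d+1)(d+2)/2$ members of order $d$. By section 2.3, we may count each $\partial_\mu$, and also each $\Box$, as raising the level by one.

For fixed $|I|$, the polynomials $k^I$ with $I_0\le1$ are linearly independent, because no nonzero combination of them is divisible by the quadratic form $k\cdot k$. For a list made of families, equation (19) therefore becomes

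$$\sum_hp_h(u,v)\,\delta h=0 \tag{20}$$

*The polynomials $p_h$ are not all zero, and their coefficients lie in the field generated by the list.* The relation holds identically in the amplitudes.

# 3. THE DIRAC EQUATION IN A PRESCRIBED POTENTIAL

Let $A$ be analytic on a connected domain. Section 2 applies with the complex numbers replaced by quotients of analytic functions on that domain. The free data now come from $\Phi$ and $\Phi^\dagger$ alone. The symbols annihilate the coefficient functions, and $f=\tilde f=0$.

Let $C=(\partial_\mu J\,\bar\sigma^\mu)_{12}$, so that $\delta C=\alpha\tilde\rho$. Fix $l\in\{1,2\}$ and list the full families of

$$J_{11},\quad J_{21},\quad \Box J_{l1},\quad C,\quad \Box C$$

These start at levels $0,0,1,1,2$. Up to level 16 the list has $2\cdot1785+2\cdot1496+1240=7802$ entries, against $8\binom{19}{3}=7752$ free data. The entries involve derivatives of $j$ of order at most 17.

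We take the relation (20), absorb numerical factors, and set $\alpha=0$. This gives

$$p_1\beta_1+p_2\beta_2+p_3(\Omega\beta)_l=0 \tag{21}$$

If $p_3$ vanished, so would $p_1$ and $p_2$. The full relation would then read $p_4\tilde\rho+p_5\tilde\Omega\tilde\rho=0$, and (18) would force $p_4=p_5=0$. Hence $p_3\ne0$, and row $l$ of $\Omega$ is $-(p_1,p_2)/p_3$. It follows that each $\Omega_\mu$ is a rational function, with analytic coefficients, of the derivatives of $j$ up to order 17.

Now let two smooth solutions have the same current on a connected open set where neither $j\cdot j$ nor the denominators vanish. This is the genericity condition in D. The solutions then have the same $\Omega_\mu$.

If $F\not\equiv0$, then $F\ne0$ on a dense set, and (6) shows that they have the same $S$. By (7) they have the same $\det\Phi$, and hence the same $Z$. They thus differ by a phase, which is constant because their $\Omega_\mu$ agree.

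If $A=0$, the second solution is $\Phi Y$ for a constant unitary matrix $Y$. Equation (3) gives $\tau Y=(\det Y^\dagger)Y\tau$. So $Y$ is either diagonal with determinant $1$ or antidiagonal with determinant $-1$. These are a phase change and a phase change combined with charge conjugation. This proves D.

# 4. RECOVERY OF THE COUPLED FIELDS FROM THE CURRENT

We return to equations (1) and (2). Let $\mathcal L_n\subset\mathcal K$ be the field generated by the $\partial^Ij^\mu$ with $|I|\le n$ and $I_0\le3$. It is closed under complex conjugation, and spatial differentiation takes it into $\mathcal L_{n+1}$. We say that a matrix lies in a field when its entries do. We shall show that $Z$, $\Omega_\mu$ and $F$ lie in $\mathcal L_{38}$.

## 4.1 The Relation

We list the full families of $j^r$ and $\Box j^r$, and the spatial family of $\Box^2j^0$. These start at levels 0, 1 and 2. Conservation of the current removes the fourth time derivative from $\Box^2j^0$, so all entries up to level 32 lie in $\mathcal L_{34}$. Their number is

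$$3\sum_{d=1}^{33}d^2+3\sum_{d=1}^{32}d^2+\binom{33}{3}=77363$$

whereas (11) gives $77352$ free data. A relation (20) therefore exists.

To examine it, we set

$$L=\begin{pmatrix}1&0\\-u&1\end{pmatrix},\quad R=\begin{pmatrix}1&-v\\0&1\end{pmatrix},\quad \hat S=LSR,\quad W=L\Omega L^{-1},\quad \tilde W=R^{-1}\tilde\Omega R$$

and $\hat\alpha=\alpha R$, $\hat\beta=L\beta$. Then $\hat S_{22}=k\cdot s$, while $W_{21}$ and $\tilde W_{12}$ are the expressions in (18). Equations (16) become

$$L\,\delta J\,R=\begin{pmatrix}y_1&y_2\\y_3&0\end{pmatrix},\qquad y_1=\hat\alpha_1+\hat\beta_1,\quad y_2=\hat\alpha_2,\quad y_3=\hat\beta_2 \tag{22}$$

$$T\hat\alpha=\hat\alpha\tilde W+f(\hat S_{21},\hat S_{22}),\qquad T\hat\beta=W\hat\beta+\tilde f(\hat S_{12},\hat S_{22})^\top \tag{23}$$

Since $k\cdot\delta j=0$ and $k_0\ne0$, the three $\delta j^r$ are obtained from the $y_r$ by a nonsingular matrix over $\mathbb C[u,v]$. The relation thus has the form

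$$p_0\,T^2\delta j^0+\sum_r\left(p_r\,y_r+p'_r\,Ty_r\right)=0 \tag{24}$$

with seven polynomials in $\mathcal L_{34}[u,v]$, not all zero. We divide out their greatest common divisor. They then have no common factor over any larger field.

We next find the determinant of the six forms $y_r,Ty_r$. Where the $y_r$ vanish we have $\hat\alpha=(t,0)$ and $\hat\beta=(-t,0)^\top$, and so

$$\begin{aligned}Ty_1&=t(\tilde W_{11}-W_{11})+f\hat S_{21}+\tilde f\hat S_{12},\\ Ty_2&=t\tilde W_{12}+f\hat S_{22},\\ Ty_3&=-tW_{21}+\tilde f\hat S_{22}\end{aligned} \tag{25}$$

Up to sign the determinant is therefore

$$\Delta=(k\cdot s)\,q,\qquad q=\tilde\kappa\left(\tilde\Omega\operatorname{adj}S-(\operatorname{adj}S)\,\Omega\right)\kappa \tag{26}$$

## 4.2 The Direction of the Axial Current

First, we show that $q$ has degree two in each variable and is irreducible over the algebraic closure of $\mathcal K$. Write $\tilde\kappa\operatorname{adj}S=(w_1,w_2)$. The two entries form a basis of the polynomials of degree at most one in $v$. By (17),

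$$\delta'q=-\tfrac12\,(u-u')(w_1+u'w_2)\,(v-v')\,(c\kappa)$$

As $u'$, $v'$ and $c$ vary, these polynomials span the products of one element from each of

$$\{uw_1,\ uw_2-w_1,\ w_2\},\qquad\{w_1,w_2\},\qquad\{1,u\}$$

The first and third elements of the first set give all the monomials $u^iw_1^lw_2^{2-l}$, with $0\le i,l\le2$, except $w_1^2$ and $u^2w_2^2$. The middle element supplies these two. By the Jacobian criterion the nine coefficients of $q$ are algebraically independent. Reducible forms of bidegree $(2,2)$ make up a proper algebraic subset, so $q$ is irreducible.

In particular $\Delta\ne0$, and hence $p_0\ne0$. By Cramer's rule, $p_0$ divides each $\Delta p_r$ and each $\Delta p'_r$. As the seven polynomials have no common factor, $p_0$ divides $\Delta$.

Second, we show that $k\cdot s$ divides $p_0$. Take the amplitudes $\alpha=\beta=0$, $f=\hat S_{12}$, $\tilde f=-\hat S_{21}$. By (25), all the $y_r$ and $Ty_r$ then vanish on the curve $k\cdot s=0$. From (5) and (16), the value of $T^2\delta j^0$ is

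$$M=f\rho(\Omega S+2S\tilde\Omega)\kappa+\tilde f\tilde\kappa(2\Omega S+S\tilde\Omega)\tilde\rho$$

so that

$$\delta'M=\tfrac12(u-u')(v-v')\;cS\left[f(\rho\kappa')\kappa+2\tilde f(\tilde\kappa\kappa')\tilde\rho\right] \tag{27}$$

At a generic point of the curve, $\kappa$ and $\tilde\rho$ are independent, since their determinant is $1+uv$. Also $\rho\kappa'\ne0$, and $f\ne0$ because $\hat S_{12}\hat S_{21}=-\det S$ there. Thus (27) is nonzero on the curve for some $c$. It follows that $k\cdot s$ does not divide $M$, and by (24) it divides $p_0$.

Up to a factor independent of $u$ and $v$, the polynomial $p_0$ is therefore $k\cdot s$ or $(k\cdot s)q$. An automorphism of the algebraic closure of $\mathcal K$ that fixes $\mathcal L_{34}$ fixes $p_0$. It must preserve, up to scale, the only irreducible factor of bidegree $(1,1)$. The ratios of the components of $s$ consequently lie in $\mathcal L_{34}$. With $\lambda=s^0$ we have

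$$s=\lambda n,\qquad S=\lambda N,\qquad n,\ N\in\mathcal L_{34},\qquad \lambda^2=-\frac{j\cdot j}{n\cdot n}\in\mathcal L_{34} \tag{28}$$

## 4.3 The First Derivatives of the Wave Function

We restrict (24) to the curve $k\cdot n=0$, on which $v$ is a rational function of $u$ over $\mathcal L_{34}$. There $p_0$ vanishes, but the other six polynomials do not all vanish. The coefficient of $f$ gives $p'_1=0$. The coefficients of $\hat\alpha$ and $\hat\beta$ then give

$$p_1+p'_2\tilde W_{12}=0,\quad p_2+p'_2\tilde W_{22}=0,\quad p_1+p'_3W_{21}=0,\quad p_3+p'_3W_{22}=0 \tag{29}$$

By section 2.3, $W_{21}$ and $\tilde W_{12}$ are nonzero on the curve. If either $p'_2$ or $p'_3$ vanished there, all six polynomials would. We may therefore solve (29) for the second row of $W$ and the second column of $\tilde W$. Thus $\rho\Omega$ and $\tilde\Omega\tilde\rho$, restricted to the curve, lie in $\mathcal L_{34}(u)$. By (5), so does $\Omega J\tilde\rho$.

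The sixteen entries of the $\Omega_\mu$ now satisfy three sets of linear equations, with coefficients and right-hand sides in $\mathcal L_{35}$:

1. The restrictions of $\rho\Omega$ and $\Omega J\tilde\rho$ to the curve have the values just found.
2. $\Omega_r-H\Omega_rH=(\partial_rH)H$. This follows from (5), and it involves $\lambda$ only through $\lambda^2$.
3. $N\bar\sigma^\mu\Omega_\mu$ is a multiple of the unit matrix. This follows from (7).

Let $X_\mu$ solve the corresponding homogeneous equations, and write $X_w=w^\mu X_\mu$. By the first set, $X_kJ$ is a multiple of $k_\mu\sigma^\mu$ for every null $k$ orthogonal to $n$. These vectors form a nonsingular conic, which contains four points with no three collinear. By linearity there is a single scalar $c_0$ such that $X_wJ=c_0\,w_\mu\sigma^\mu$ for all $w$ orthogonal to $n$.

Choose such a $w\ne0$ with $w^0=0$. By the second set, $X_w$ commutes with $H$ and so is a combination of $1$ and $H$. Then $c_0w$ is a combination of $j$ and $s$. Being orthogonal to $s$, it is a multiple of $j$. Since $j^0\ne0$, we conclude that $c_0=0$.

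Hence $X_\mu=n_\mu Y$ for one matrix $Y$, and the third set makes $Y$ a scalar.

A consistent linear system has a solution in the field of its coefficients. We therefore have

$$\Omega_\mu=\Omega_\mu^\circ+z\,n_\mu,\qquad \Omega^\circ_\mu\in\mathcal L_{35},\quad z\in\mathcal K \tag{30}$$

The spatial vector $\operatorname{tr}\boldsymbol\Omega=\nabla\log\det\Phi$ has zero curl. Taking the scalar product of this curl with $\mathbf n$, we find

$$2z\;\mathbf n\cdot\operatorname{curl}\mathbf n=-\,\mathbf n\cdot\operatorname{curl}\operatorname{tr}\boldsymbol\Omega^\circ \tag{31}$$

The coefficient of $z$ is a nonzero element of $\mathcal K$. Indeed $\Phi$ is arbitrary at one time, and the choice $\mathbf s=(\cos x^3,\sin x^3,0)$ has $\mathbf s\cdot\operatorname{curl}\mathbf s\ne0$. We have now shown that $\Omega_\mu\in\mathcal L_{36}$.

## 4.4 The Field and the Remaining Sign

Since $H=\lambda NJ^{-1}$, the spatial components of (6) give $\lambda\mathbf B\in\mathcal L_{37}$. Equation (10) then gives $[\lambda\mathbf E\cdot\boldsymbol\sigma,N]\in\mathcal L_{37}$, which determines $\lambda\mathbf E\times\mathbf n$. Hence

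$$\lambda\mathbf E=\mathbf E^\circ+\zeta\,\mathbf n,\qquad \mathbf E^\circ\in\mathcal L_{37} \tag{32}$$

with $\mathbf E^\circ$ and $\zeta$ real.

To find $\zeta$, we multiply (10) by $N^{-1}$ and take the trace. As $G$ and $H$ are traceless,

$$\operatorname{tr}(N^{-1}\Box J)=2\operatorname{tr}(N^{-1}\Omega^\mu J\Omega_\mu^\dagger) \tag{33}$$

We differentiate this in time. The matrix $\partial_0\Box J$ lies in $\mathcal L_3$, and $\partial_0N$ lies in $\mathcal L_{36}$ by (5), because $N=S/\operatorname{tr}S$. Up to terms in $\mathcal L_{37}$, equations (6) and (9) give

$$\partial_0\Omega_r\equiv ie\zeta\,n_rNJ^{-1},\qquad \partial_0\Omega_0\equiv ie\zeta\,(\mathbf n\cdot\boldsymbol\sigma)NJ^{-1}$$

Since $N$ commutes with $\mathbf n\cdot\boldsymbol\sigma$, we obtain

$$\zeta\,(\Theta^*-\Theta)\in\mathcal L_{37},\qquad \Theta=\sum_rn_r\operatorname{tr}(\sigma_r\Omega_0-\Omega_r)\in\mathcal L_{36} \tag{34}$$

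With $u'=v'=0$ and $c=(0,1)$, equation (17) gives $\delta'\Theta=(n_1+in_2)/2$ and $\delta'\Theta^*=0$. Thus $\Theta\ne\Theta^*$, and both $\zeta$ and $\lambda\mathbf E$ lie in $\mathcal L_{37}$.

Gauss's law now fixes the sign of $\lambda$:

$$e\lambda j^0=\operatorname{div}(\lambda\mathbf E)-\frac{\lambda\mathbf E\cdot\nabla(\lambda^2)}{2\lambda^2}\in\mathcal L_{38} \tag{35}$$

Hence $\lambda$, $S$ and $F$ lie in $\mathcal L_{38}$. By (7) so does $\det\Phi$, and therefore so does $Z$.

A local quantity is a gauge-invariant polynomial in the free data. Repeated use of $D_r\Phi=\Omega_r\Phi$ turns it into a polynomial in $Z$, $\Omega_r$, $\Omega_r^\dagger$, $F$ and their spatial derivatives. It therefore lies in some $\mathcal L_n$. This applies in particular to $\partial_0^4j$.

## 4.5 The Order in Time Cannot Be Lowered

Suppose that $\partial_0^3j$ were a rational function of the lower time derivatives and their spatial derivatives. By conservation of the current, $Z$, $\Omega_\mu$ and $F$ would then be rational in the spatial derivatives, up to some order $n_0$, of the ten functions $j^0,j^r,\partial_0j^r,\partial_0^2j^r$.

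All gauge-invariant polynomials in the free data of level at most $n$ would then lie in a field with

$$10\binom{n+n_0+3}{3}=\tfrac53n^3+O(n^2)$$

generators. Gauge invariance removes only one overall phase from the free data. So by (11) these polynomials include $2n^3+O(n^2)$ algebraically independent elements. This is a contradiction for large $n$, and the proof of A is complete.

# 5. PROPERTIES OF THE FOUR-VECTOR EQUATIONS

## 5.1 Rotation and Lorentz Transformation

We call the list of derivatives of $j$ up to order $n$ at a point its *$n$-jet*. The polynomials in the $n$-jet that vanish for every current form an ideal. It is prime because $\mathcal K$ is a field, and finitely generated by Hilbert's basis theorem. Let $\mathcal V_n$ be its variety. We call a finite set of equations defining $\mathcal V_{39}$ *the current equations*.

A proper, future-preserving Lorentz transformation takes solutions of (1) and (2) to solutions. It therefore preserves each $\mathcal V_n$, and the current equations form an invariant system in which $m$ and $e$ are scalars.

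By section 4, $Z$, $\Omega_\mu$ and $F$ are rational functions on $\mathcal V_{38}$. They transform correctly on the jets of actual currents, and these jets are Zariski dense. They therefore transform correctly wherever they are defined. In particular, formulae derived with different time axes give the same rational functions on $\mathcal V_{38}$, and no frame is preferred.

We call a real point of $\mathcal V_{38}$ *regular* if $j$ is future timelike and each of these rational functions can be written with a denominator that is nonzero there. Regularity is open and Lorentz invariant. It can fail only on the zero set of a nonzero polynomial in the free data, so it holds for an open dense set of data of full measure. An analytic solution on a connected domain that is regular at one point is regular on an open dense set.

## 5.2 Equivalence with the Dirac and Radiation Equations

Let $j$ be any smooth real vector field that satisfies the current equations and is regular at a point. Near that point we define smooth fields $Z$, $\Omega_\mu$ and $F$ by the rational formulae, and we put

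$$\Gamma_\mu=\begin{pmatrix}\Omega_\mu&0\\0&\varepsilon^{-1}\Omega_\mu^*\varepsilon\end{pmatrix}$$

On an actual solution, $D_\mu\psi=\Gamma_\mu\psi$.

Consider a polynomial identity among $j$, these fields, their conjugates and their first derivatives that holds on all actual solutions. Cleared of denominators, it is a polynomial vanishing on $\mathcal V_{39}$. It therefore holds for the fields just defined.

It follows that $Z$ is Hermitian, has rank one and has trace $j^0>0$. Hence locally $Z=\psi\psi^\dagger$ for a smooth $\psi$, and the current of $\psi$ is $j$.

The identity $\partial_\mu Z=\Gamma_\mu Z+Z\Gamma_\mu^\dagger$ shows that $w_\mu=\partial_\mu\psi-\Gamma_\mu\psi$ satisfies $w_\mu\psi^\dagger+\psi w_\mu^\dagger=0$. Thus $w_\mu=-ieA_\mu\psi$ for a smooth real $A$, and with this potential $D_\mu\psi=\Gamma_\mu\psi$.

The identity $(i\gamma^\mu\Gamma_\mu-m)Z=0$, with the chiral Dirac matrices, is now equation (1). Equation (6) holds both with $F$ and with $dA$, so $F=dA$. The identity $\partial_\mu F^{\mu\nu}=ej^\nu$ is then equation (2).

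Any other smooth solution with current $j$ has the same $Z$ and $\Omega_\mu$ near the point. Its wave function is therefore $e^{i\vartheta}\psi$ and its potential is $A-d\vartheta/e$. This proves B.

## 5.3 The Potential as the Four-Vector

Parity and rotations permute the chiral components of $\psi$, so in proving C we may choose $\xi_1$. Let

$$\Lambda_\mu=D_\mu\xi_1/\xi_1,\qquad P_\mu=\operatorname{Im}\Lambda_\mu$$

Then $P=eA$ in the gauge where $\xi_1$ is real. Let $\mathcal M$ be the field generated by the $\partial^IP_\mu$ with $I_0\le3$. It contains $F$, and by (2) it contains $j$ and $\partial_0j$. We have

$$\delta P_\mu=k_\mu\theta,\qquad \theta=\frac1{2i}\left(\frac{a_1}{\xi_1}-\frac{b_1}{\xi_1^*}\right) \tag{36}$$

Since null vectors span spacetime, the four $P_\mu$ are algebraically independent.

We list the free data of $\mathbf E$ and $\mathbf B$, together with the five full families of $j^r$, $P_3$ and $\Box P_3$. All these lie in $\mathcal M$. There are $7d^2+O(d)$ entries of level $d$, so the list eventually outnumbers the free data.

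Within each level we put the free data first. The first dependent entry then belongs to one of the five families. Setting $f=\tilde f=0$ in (19) leaves a nontrivial relation over $\mathcal M[u,v]$,

$$\sum_rp_ry_r+p_4\theta+p_5T\theta=0 \tag{37}$$

Now take $\alpha=\tilde\kappa$ and $\beta=-\kappa$. The $y_r$ vanish, and $\theta=(U+V)/2i\ne0$, where

$$U=\frac{\chi_2-\chi_1u}{\xi_1^*\det\Phi},\qquad V=\frac{\chi_2^*-\chi_1^*v}{\xi_1\det\Phi^\dagger}$$

If $p_5$ vanished, so would $p_4$, and then so would all the $p_r$. Hence $p_5\ne0$, and for these amplitudes

$$-\frac{p_4}{p_5}=\frac{T\theta}{\theta}=-k\cdot\Lambda+2i\,(k\cdot P)\,\frac{u-\chi_2/\chi_1}{\ell} \tag{38}$$

Here $\ell$ is $U+V$ scaled so that $u$ has coefficient one.

The linear polynomial $\ell$ involves $v$, and $k\cdot P$ is irreducible of total degree two. So $\ell$ is the reduced denominator of (38), and its coefficients lie in $\mathcal M$. Multiplying (38) by $\ell$ and restricting to $\ell=0$ gives $\chi_2/\chi_1\in\mathcal M$. Equation (38) then gives $\Lambda_\mu\in\mathcal M$.

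The equation $\det(J-\chi\chi^\dagger)=0$ is now linear in $|\chi_1|^2$, with coefficients in $\mathcal M$ and constant term $\det J\ne0$. Hence $\chi\chi^\dagger$ and $\xi\xi^\dagger$ lie in $\mathcal M$. The first entry of (3) reads

$$im\,\frac{\chi_2^*}{\xi_1}=\Lambda_0-\Lambda_3-(\partial_1-i\partial_2+\Lambda_1-i\Lambda_2)\frac{\xi_2}{\xi_1} \tag{39}$$

Thus $\mathcal M$ contains $\psi/\xi_1$, $|\xi_1|^2$, $\Lambda_\mu$ and $F$, together with their conjugates and spatial derivatives. It therefore contains every local quantity. It also contains $\partial_0^4P$, which is a quotient of local quantities. This proves C.

## 5.4 Exceptional Solutions

Some restriction to generic solutions is necessary in B and D. In the free case, plane waves at rest with equal amplitudes and different spin directions have the same current.

For the coupled equations, consider solutions that depend only on $x^0$ and $x^3$, with $A_1=A_2=0$, $\xi=(g,0)^\top$ and $\eta=(h,0)^\top$. Equations (1) and (2) preserve this form. The wave function with $\xi=(0,h)^\top$ and $\eta=(0,g)^\top$ is then a solution with the same potential and the same current. Its axial current has the opposite sign, so the two solutions are not gauge equivalent.

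# 6. DISCUSSION

The construction of Bell, Cullerne and Diaz uses two complex four-vectors, a mass four-vector and the potential, and derives a current from them. We have shown that the current by itself carries all the local information in a generic solution, including the spin, the electromagnetic field and the gauge-invariant gradient of the phase. Four real functions replace the seven of the earlier frame-independent formulations. The Cauchy data are the current and its first three time derivatives, subject to the constraints they inherit, and the third derivative cannot be omitted.

The result has limits. Unlike the earlier four-vector equations, ours are nonlinear, and the equivalence is local and excludes some special solutions. We have proved that the rational formulae exist and bounded their order, but we have not written them out. The bounds 17 and 38 come from a simple count, and we do not claim that they are the least possible. For the potential we have given no bound on the total order, although Akhmeteli's computations$^{(4)}$ suggest a small one. The least total orders and the full classification of exceptional solutions remain open.
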